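\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathcal{F}}
\newenvironment{proof}{\noindent{\bf Proof. }}{\quad$\Box$\medskip}

\title{Monochromatic bounded degree subgraph partitions without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that for every $n$ we are given an $n$-vertex graph $F_n$ of
maximum degree at most $\Delta$. Grinshpun and S\'ark\"ozy proved that
$2^{O(\Delta\log\Delta)}$ monochromatic copies of these graphs suffice
to partition the vertex set of any 2-edge-colored complete graph. We
give a short proof that uses neither a regularity lemma, nor the
Blow-up Lemma, nor the Hajnal--Szemer\'edi Theorem. It shows that if
the Ramsey number of $F_n$ is at most $\rho n$ for all $n$, then
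$O(\rho\Delta^6\log\Delta)$ copies suffice. With a recent Ramsey bound
of Dragani\'c and Sudakov, this gives the optimal order $2^{O(\Delta)}$.
\end{abstract}

\section{Introduction}

How many monochromatic subgraphs of a prescribed kind does it take to
partition the vertices of an edge-colored complete graph? For cycles,
Erd\H{o}s, Gy\'arf\'as, and Pyber \cite{EGP} showed that the answer is
bounded in terms of the number of colors alone. For two colors, Bessy
and Thomass\'e \cite{BT} proved Lehel's conjecture that two cycles are
enough.

The search for a single large monochromatic subgraph leads to the
{\em Ramsey number} $R(H)$, the least $N$ such that every
2-edge-colored $K_N$ contains a monochromatic copy of $H$. Chv\'atal,
R\"odl, Szemer\'edi, and Trotter \cite{CRST} proved that
$R(H)\le\rho n$ whenever $H$ has $n$ vertices and maximum degree at
most $\Delta$, with $\rho$ depending only on $\Delta$. Conlon, Fox, and
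Sudakov \cite{CFS} obtained $\rho=2^{O(\Delta\log\Delta)}$, and very
recently Dragani\'c and Sudakov \cite{DS} obtained $\rho=2^{16\Delta}$.

The following theorem links the two topics. Call a sequence
$\F=\{F_1,F_2,\ldots\}$ {\em $\Delta$-bounded} if, for every $n$, the
graph $F_n$ has $n$ vertices and no degree above $\Delta$.

\begin{theorem}[Grinshpun and S\'ark\"ozy \cite{GS}]\label{main}
For some absolute constant $C$ the following holds. If $\Delta\ge2$ and
$\F$ is $\Delta$-bounded, then the vertex set of any 2-edge-colored
complete graph has a partition into at most $2^{C\Delta\log\Delta}$
monochromatic copies of members of $\F$.
\end{theorem}

The condition $\Delta\ge2$ is implicit in \cite{GS}, since for
$\Delta=1$ the bound would allow only one copy. Of course, a 1-bounded
sequence is also 2-bounded.

Removing large monochromatic copies greedily gives a bound that grows
logarithmically with the number of vertices, so the difficulty lies in
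covering the last few vertices. In \cite{GS} this is done with a weak
regularity lemma, a quantitative Blow-up Lemma, and the
Hajnal--Szemer\'edi Theorem, inside an induction on two graph
sequences. Corsten and Mendon\c{c}a \cite{CM} used the same tools to
get a much larger bound for any number of colors. Gir\~ao and Janzer
\cite{GJ} used dependent random choice to treat bipartite sequences in
any number of colors.

Our proof needs only Hall's theorem and the Ramsey bound of \cite{CFS},
which is also quoted in \cite{GS}. It yields a more precise statement.

\begin{theorem}\label{reduction}
For some absolute constant $C$ the following holds. If $\Delta\ge2$,
$\F$ is $\Delta$-bounded, and $R(F_n)\le\rho n$ for all $n$, then the
vertex set of any 2-edge-colored complete graph has a partition into at
most $C\rho\Delta^6\log\Delta$ monochromatic copies of members of $\F$.
\end{theorem}

Grinshpun and S\'ark\"ozy showed that $2^{\Omega(\Delta)}$ copies may
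be necessary, and asked for the gap to be closed. Theorem
\ref{reduction} and the result of \cite{DS} together close it.

\begin{corollary}\label{optimal}
Theorem \ref{main} holds with $2^{C\Delta}$ in place of
$2^{C\Delta\log\Delta}$.
\end{corollary}

The new ingredient is Lemma \ref{absorber}, which replaces the regular
cylinder of \cite{GS} by a fixed graph of maximum degree $O(\Delta^5)$.
The Ramsey bound then supplies a monochromatic copy of this absorber
directly. The copy is very small, but only the logarithm of its
relative size enters the count.

Several other ideas are borrowed. The greedy-absorbing scheme comes
from \cite{EGP}, and Gy\'arf\'as and S\'ark\"ozy \cite{GyS} used linear
Ramsey numbers to find absorbers for loose cycles. Building an absorber
on a bounded degree graph with robust matchings is an idea of
Montgomery \cite{M}, applied in Ramsey theory by Buci\'c and Sudakov
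\cite{BS}. Inserting leftover vertices into a copy, while deleting
another monochromatic copy to correct the vertex count, appears in
\cite{GJ}. Finally, the degree threshold $1/(2\Delta)$ and the greedy
embedding at the end come from \cite{GS}, whose concluding remarks also
suggest iterating until a nearly complete multipartite graph appears.

\section{Notation and tools}

Logarithms are natural, and $[m]=\{1,\ldots,m\}$. For a set $I$ of
vertices in a graph, $N[I]$ consists of $I$ and all neighbors of its
vertices; we write $N[i]$ for $N[\{i\}]$. In this section and the next,
$\Delta$, $\F$, and $\rho$ are as in Theorem \ref{reduction}, and we
work in a complete graph with red and blue edges. Note that $\rho\ge1$.
A {\em tile} is the vertex set of a monochromatic copy of a member of
$\F$.

\begin{lemma}[Theorem 1.1 in \cite{CFS}]\label{ramsey}
There is an absolute constant $C_1$ such that, for $D\ge2$, every graph
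$H$ with $n$ vertices and maximum degree at most $D$ satisfies
$R(H)\le2^{C_1D\log D}n$.
\end{lemma}

We use the usual greedy covering, stopped at a prescribed point.

\begin{lemma}\label{greedy}
Let $U$ be a set of vertices, let $\lambda\ge1$, and let $u$ be an
integer with $\lfloor|U|/\lambda\rfloor\le u\le|U|$. Then $U$ contains
at most $\lceil2\rho\log\lambda\rceil$ disjoint tiles that leave
exactly $u$ of its vertices uncovered.
\end{lemma}

\begin{proof}
Any $w\ge1$ vertices contain tiles of all sizes from 1 to
$q(w)=\max\{1,\lfloor w/\rho\rfloor\}\ge w/(2\rho)$. While the number
$w$ of uncovered vertices exceeds $u$, remove a tile of size
$\min\{q(w),w-u\}$. If $w>u$ still held after
$t=\lceil2\rho\log\lambda\rceil$ steps, we would have
$w\le e^{-t/(2\rho)}|U|\le|U|/\lambda$ and hence $w\le u$, a
contradiction.
\end{proof}

We also need an expander. We include the standard argument, which goes
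back to Pinsker \cite{P}.

\begin{lemma}\label{expander}
For every $m\ge1$ there is a graph $Q$ on $[m]$ of maximum degree at
most 30 in which $|N[I]|\ge\frac32|I|$ whenever $|I|\le m/2$.
\end{lemma}

\begin{proof}
Take 15 independent uniformly random permutations of $[m]$ and join
each $i$ to its images, ignoring loops. If a set $I$ of size $k\le m/2$
fails, then all the permutations map $I$ into $I\cup J$ for some $J$ of
size $\lfloor k/2\rfloor$. There are at most
$\binom mk^2\le(em/k)^{2k}$ choices of $(I,J)$, so the probability that
some set fails is at most
\[
\sum_{1\le k\le m/2}\Big(\frac{em}{k}\Big)^{2k}\Big(\frac{3k}{2m}\Big)^{15k}
\le\sum_{k\ge1}\Big(\Big(\frac{3e}{2}\Big)^2\Big(\frac34\Big)^{13}\Big)^k
<\sum_{k\ge1}2^{-k}=1 .
\]
Thus some outcome has the required property.
\end{proof}

\begin{lemma}\label{matching}
Let $Q$ be as in Lemma \ref{expander}. Let $P$ and $W$ be sets of equal
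size, partitioned into $P_1,\ldots,P_m$ and $W_1,\ldots,W_m$,
respectively, with all parts of size between $2d/3$ and $d$. Then some
bijection $P\to W$ maps each $P_i$ into $\bigcup_{j\in N[i]}W_j$.
\end{lemma}

\begin{proof}
Write $P_I=\bigcup_{i\in I}P_i$ and $W_I=\bigcup_{i\in I}W_i$. By
Hall's theorem it suffices to show that $|P_I|\le|W_{N[I]}|$ for all
$I\subseteq[m]$. If $|I|\le m/2$, then
\[
|P_I|\le d|I|\le\tfrac23d\,|N[I]|\le|W_{N[I]}|.
\]
Otherwise $J=[m]\setminus N[I]$ has size less than $m/2$, and the same
computation gives $|W_J|\le|P_{N[J]}|$. As $N[J]$ is disjoint from $I$,
we get $|P_I|\le|P|-|P_{N[J]}|\le|W|-|W_J|=|W_{N[I]}|$.
\end{proof}

\section{Proof of Theorem \ref{reduction}}

The proof has three steps.

\begin{itemize}
\item Step 1: We construct a bounded degree graph that can give up some
vertices of a set $X$, take in outside vertices with many neighbors in
$X$, and still be spanned by a member of $\F$.
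\item Step 2: We find a copy of it, say in red, and cover almost
everything else greedily. The vertices that can be neither covered nor
absorbed are almost completely blue to $X$.
\item Step 3: We repeat Step 2 inside this leftover. After $2\Delta+1$
rounds, a single tile covers all that remains.
\end{itemize}

Put
\[
d=18\Delta^2\qquad\text{and}\qquad D=(31d)^2\Delta=O(\Delta^5).
\]
Step 1 is the following statement about uncolored graphs.

\begin{lemma}\label{absorber}
For every $m\ge1$ there are a graph $A$ with $dm$ vertices and maximum
degree at most $D$, and a set $X\subseteq V(A)$ of size $6\Delta^2m$,
with the following property. Suppose that $G$ is a graph containing
$A$, and that $Z\subseteq V(G)\setminus V(A)$ consists of at most
$m/(6\Delta)$ vertices, each with at least $|X|/(2\Delta)$ neighbors in
$X$. Then for every $S\subseteq X$ of size $m+|Z|$, the graph $G$
contains a copy of $F_{(d-1)m}$ with vertex set
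$(V(A)\setminus S)\cup Z$.
\end{lemma}

\begin{proof}
Let $F=F_{(d-1)m}$. At most $\Delta^2+1\le d-1$ vertices of $F$ lie
within distance two of any given vertex, so we can greedily choose
vertices $p_1,\ldots,p_m$ whose closed neighborhoods are pairwise
disjoint. Partition $V(F)$ into sets $P_1,\ldots,P_m$ of size $d-1$ so
that $P_i$ contains $p_i$ and all its neighbors.

The vertex set of $A$ is the union of disjoint sets $W_1,\ldots,W_m$ of
size $d$. Choose $X_i\subseteq W_i$ of size $d/3=6\Delta^2$, and let
$X=\bigcup X_i$. Take $Q$ from Lemma \ref{expander}, and call
$w\in W_j$ a {\em candidate} for $x\in P_i$ if $j\in N[i]$ in $Q$. Join
two distinct vertices in $A$ if they are candidates for the two ends of
an edge of $F$. Each vertex of $A$ is a candidate for at most $31d$
vertices of $F$, and each vertex of $F$ has at most $31d$ candidates.
Hence the degrees in $A$ are at most $31d\cdot\Delta\cdot31d=D$.

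Now let $G$, $Z$, and $S$ be given. We first assign distinct indices
$i$ to the vertices $z\in Z$, one vertex at a time, so that $z$ has at
least $\Delta$ neighbors in $X_i\setminus S$. The current vertex $z$
has at least $3\Delta m$ neighbors in $X$. At most
$|S|\le2m\le\Delta m$ of them lie in $S$, and at most
$6\Delta^2|Z|\le\Delta m$ lie in sets $X_i$ whose index is already
taken. At least $\Delta m$ remain, so a suitable index exists. Map
$p_i$ to $z$, and map the neighbors of $p_i$ to distinct neighbors of
$z$ in $X_i\setminus S$.

Once all of $Z$ is used, let $P_i'$ be the unmapped part of $P_i$, and
let $W_i'$ be the unused part of $W_i\setminus S$. We have
$|P_i'|\ge d-\Delta-2\ge2d/3$ and $|W_i'|\ge|W_i\setminus X_i|=2d/3$.
Moreover, $\sum|P_i'|=\sum|W_i'|$, because $(V(A)\setminus S)\cup Z$
has exactly $(d-1)m$ vertices. Lemma \ref{matching} therefore extends
our map to a bijection from $V(F)$ onto $(V(A)\setminus S)\cup Z$ in
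which every vertex not sent to $Z$ is sent to one of its candidates.
Edges of $F$ with an end sent to $Z$ go to edges of $G$ by our choice,
and all other edges go to edges of $A$.
\end{proof}

For Step 2, put
\[
L=2^{C_1D\log D},\qquad\lambda=6\Delta dL,\qquad
K=\lceil2\rho\log\lambda\rceil+\lceil2\rho\log2\rceil+1 .
\]
Thus $K=O(\rho\Delta^5\log\Delta)$, with an absolute implied constant.

\begin{lemma}\label{round}
For every set $V$ of vertices there are disjoint sets $X,B\subseteq V$
and a color $c$ such that
\begin{itemize}
\item[(i)] $|X|\ge2\Delta|B|$;
\item[(ii)] each vertex of $B$ sends at most $|X|/(2\Delta)$ edges of
color $c$ to $X$;
\item[(iii)] for every $S\subseteq X$ with $|S|\le\Delta|B|$, the set
$V\setminus(B\cup S)$ has a partition into at most $K$ tiles.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m=\lfloor|V|/(dL)\rfloor$. If $m=0$, then $|V|<\lambda$, so Lemma
\ref{greedy} partitions $V$ into at most $K$ tiles and we take
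$X=B=\emptyset$. Otherwise take $A$ and $X$ from Lemma \ref{absorber}.
By Lemma \ref{ramsey} there is a monochromatic copy of $A$ in $V$. We
identify $A$ with this copy and let $c$ be its color, say red.

By Lemma \ref{greedy}, at most $\lceil2\rho\log\lambda\rceil$ disjoint
tiles in $V\setminus V(A)$ cover all of that set except for a set $U$
with $|U|\le|V|/\lambda$. The integer $6\Delta|U|$ is at most
$|V|/(dL)$, so $|U|\le m/(6\Delta)$. Let $Z$ consist of the vertices of
$U$ with at least $|X|/(2\Delta)$ red neighbors in $X$, and let
$B=U\setminus Z$. Then (i) and (ii) hold.

For (iii), let $S\subseteq X$ with $|S|\le\Delta|B|\le m$. The number
$u=|X|-m-|Z|$ satisfies $|X|/2\le u\le|X\setminus S|$. So Lemma
\ref{greedy} gives at most $\lceil2\rho\log2\rceil$ disjoint tiles in
$X\setminus S$ whose union with $S$ is a set $S'$ of size exactly
$m+|Z|$. By Lemma \ref{absorber}, applied to the red graph,
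$(V(A)\setminus S')\cup Z$ is a tile. The tiles we have found partition
$V\setminus(B\cup S)$, and there are at most $K$ of them.
\end{proof}

It remains to carry out Step 3. Let $B_0$ be the whole vertex set and
let $k=2\Delta+1$. For $i=1,\ldots,k$, apply Lemma \ref{round} to
$B_{i-1}$ to obtain $X_i$, $B_i$, and $c_i$. Observe that $B_i$
contains $B_k$ and every $X_j$ with $j>i$. Some color, say red, equals
$c_i$ for $\Delta+1$ indices $i_1>i_2>\cdots>i_{\Delta+1}$.

Let $b=|B_k|$. If $b>0$, we cover $B_k$ by a blue copy of
$F=F_{(\Delta+1)b}$ as follows. Color $F$ properly with $\Delta+1$
colors, and let $I_0$ consist of $b$ vertices from a largest class. Let
$I_1,\ldots,I_{\Delta+1}$ be the color classes with $I_0$ removed. Map
$I_0$ bijectively onto $B_k$. Then, for $j=1,\ldots,\Delta+1$ in turn,
embed $I_j$ into $X_{i_j}$ one vertex at a time. To see that this is
possible, let $x\in I_j$ be the current vertex and put $i=i_j$. At most
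$\Delta$ neighbors of $x$ have been embedded. They lie in
$I_0\cup\cdots\cup I_{j-1}$, so their images lie in $B_i$. By (ii) and
(i), at least
\[
|X_i|/2\ge\Delta|B_i|\ge\Delta b
\]
vertices of $X_i$ are joined in blue to all these images. Fewer than
$\Delta b$ vertices outside $I_0$ have been embedded so far, so there
is a free image for $x$.

For each $i\in[k]$, let $S_i$ be the set of vertices of $X_i$ used by
this copy, with $S_i=\emptyset$ if $b=0$. Since
$|S_i|\le\Delta b\le\Delta|B_i|$, property (iii) partitions
$B_{i-1}\setminus(B_i\cup S_i)$ into at most $K$ tiles. These $k$ sets
and the blue tile $B_k\cup S_1\cup\cdots\cup S_k$ (omitted if $b=0$)
partition $B_0$. The total number of tiles is at most
\[
(2\Delta+1)K+1=O(\rho\Delta^6\log\Delta).\quad\Box
\]

\section{Proofs of Theorem \ref{main} and Corollary \ref{optimal}}

By Lemma \ref{ramsey}, Theorem \ref{reduction} applies to every
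$\Delta$-bounded sequence with $\rho=2^{C_1\Delta\log\Delta}$. Since
$\Delta^6\log\Delta=2^{O(\Delta)}$, Theorem \ref{main} follows.

Theorem 1.2 of the preprint \cite{DS} gives $R(H)\le2^{16\Delta}n$ for
every $n$-vertex graph $H$ of maximum degree at most $\Delta$. Taking
$\rho=2^{16\Delta}$ proves Corollary \ref{optimal}. This is our only
use of \cite{DS}.\quad$\Box$

\section{Concluding Remarks}

For bipartite sequences, the results of Conlon \cite{C} and of Fox and
Sudakov \cite{FS} already allow $\rho=2^{O(\Delta)}$. Hence Theorem
\ref{reduction} also recovers the bound $2^{O(\Delta)}$ proved for such
sequences in \cite{GS}.

As noted in \cite{GJ}, any partition theorem of this kind implies a
Ramsey bound. Indeed, given a graph $H$ with $h\ge2$ vertices, let
$F_n$ be edgeless for $n<h$, and let it be $H$ together with isolated
vertices for $n\ge h$. A coloring of $K_{R(H)-1}$ with no monochromatic
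$H$ then requires at least $(R(H)-1)/(h-1)\ge R(H)/h$ tiles. So the
best possible bound in Theorem \ref{main} is at least the best linear
Ramsey constant for maximum degree $\Delta$. By Theorem
\ref{reduction}, it exceeds that constant by a factor of at most
$O(\Delta^6\log\Delta)$. We have not tried to optimize this factor.

Step 3 relies on the fact that a vertex with few red edges to a set has
many blue edges to it. Our argument therefore does not settle the
conjecture of \cite{GS} that $2^{\Delta^{C_r}}$ copies suffice for $r$
colors.

\end{document}
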